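\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sig}{\Sigma_T}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The bunching threshold for limit laws of H\"older cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the threshold at which limit laws break down for $\theta$-H\"older cocycles over two-sided mixing subshifts of finite type. Suppose that the Lyapunov spectrum of an equilibrium state has width less than $\theta\log 2$. Then exponential large deviations hold. If the top exponent is simple, the central limit theorem holds and the exponent depends analytically on the equilibrium state. No typicality or irreducibility is assumed. Arbitrarily little above this threshold, all three statements fail. We construct H\"older $\SL_2(\R)$-cocycles with positive exponent that obey a stable law of any index in $(1,2)$. We construct others whose large deviations decay arbitrarily slowly and whose exponent is a discontinuous function of the equilibrium state.
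\end{abstract}
\maketitle

\section{Introduction}

Under suitable irreducibility assumptions, the logarithm of the norm of a product of independent random matrices satisfies a central limit theorem and exponential large deviations \cite{LP82}. See \cite{Bou88} for Markov chains and \cite{BM} for weaker assumptions. A simple top Lyapunov exponent also depends analytically on the probability weights \cite{Pe91}. This article asks for which H\"older cocycles over a hyperbolic system these laws survive.

Let $(\Sig,\s)$ be the two-sided subshift of finite type given by a primitive matrix $T$ on at least two symbols. Two points are at distance $2^{-k}$ if $k$ is the least $|i|$ at which their coordinates differ. Fix a H\"older potential $\psi$, its equilibrium state $\mu=\mu_\psi$, and a H\"older exponent $\theta>0$. Put
\[\chi:=\theta\log 2.\]
For $\A\colon\Sig\to\GL_d(\R)$ with $d\ge2$, write $\A^n(x)=\A(\s^{n-1}x)\cdots\A(x)$. Let $\lambda_1\ge\dots\ge\lambda_d$ be its Lyapunov exponents with respect to $\mu$.

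A $\theta$-H\"older cocycle is \emph{fiber-bunched} if $\|\A(x)\|\|\A(x)^{-1}\|<e^\chi$ for all $x$. For fiber-bunched cocycles that are typical in the sense of Bonatti and Viana \cite{BV04}, Park and Piraino \cite{PP22} proved a central limit theorem, a large deviation principle, and analyticity of $\lambda_1$ in the potential. Duarte, Klein and Poletti \cite{DKP22} obtained large deviations that are uniform in the cocycle, as well as a central limit theorem. See \cite{MV} for further work in the same class.

Gou\"ezel and Stoyanov \cite[Theorem 1.5]{GS19} had earlier proved exponential large deviations for cocycles with holonomies that are typical, locally constant, or two-dimensional. They expected that holonomies alone should suffice. In the other direction, they constructed a merely continuous cocycle with arbitrarily slow large deviations \cite[Theorem A.3]{GS19}, and expected that H\"older examples with small exponent exist. To our knowledge, no H\"older cocycle violating exponential large deviations has been found, and no H\"older cocycle with simple top exponent has been found to violate the central limit theorem.

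We show that the dividing line is $\lambda_1-\lambda_d=\chi$. The first theorem covers every fiber-bunched cocycle, and many cocycles without continuous holonomies.

\begin{thmx}[Limit laws below the threshold]\label{thm:A}
Let $\A\colon\Sig\to\GL_d(\R)$ be $\theta$-H\"older with $\lambda_1-\lambda_d<\chi$.
\begin{enumerate}
\item For every $1\le p\le d$ and $\e>0$ there is $C>0$ such that for all $n$,
\[\mu\big\{\big|\log\|\wedge^p\A^n\|-n(\lambda_1+\dots+\lambda_p)\big|>n\e\big\}\le Ce^{-n/C}.\]
\item If $\lambda_1>\lambda_2$, then $(\log\|\A^n\|-n\lambda_1)/\sqrt n$ converges in distribution to a centered, possibly degenerate, Gaussian.
\item If $\lambda_1>\lambda_2$ and $t\mapsto\psi_t$ is an analytic curve in a space of H\"older potentials with $\psi_0=\psi$, then $t\mapsto\lambda_1(\A,\mu_{\psi_t})$ is real analytic near $0$.
\end{enumerate}
\end{thmx}

Diagonal cocycles show that $\lambda_1>\lambda_2$ cannot be dropped from (2) or (3).

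The next two theorems are our main results. For $\SL_2(\R)$-cocycles the threshold is $\lambda_1=\chi/2$. For $1<\beta<2$, let $Z_\beta$ be the centered $\beta$-stable random variable with
\[\mathbb E\,e^{isZ_\beta}=\exp\int_0^\infty(e^{isu}-1-isu)\,\beta u^{-\beta-1}\,du .\]

\begin{thmx}[Stable laws above the threshold]\label{thm:B}
Let $a>\chi/2$, $\e>0$ and $1<\beta<2$. There is a $\theta$-H\"older cocycle $\A\colon\Sig\to\SL_2(\R)$ with $|\lambda_1-a|\le\e$ such that
\[\frac{\log\|\A^n\|-n\lambda_1}{n^{1/\beta}}\xrightarrow[n\to\infty]{\rm dist}-Z_\beta .\]
\end{thmx}

In particular, the central limit theorem fails for this cocycle under every normalization.

\begin{thmx}[Slow deviations and discontinuity above the threshold]\label{thm:C}
Let $a>\chi/2$, $\e>0$, and let $u_n\to0$. There is a $\theta$-H\"older cocycle $\A\colon\Sig\to\SL_2(\R)$ with $|\lambda_1-a|\le\e$ such that
\begin{enumerate}
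\item $\mu\{\log\|\A^n\|\le n\lambda_1/2\}\ge u_n$ for infinitely many $n$;
\item for some locally constant $\zeta$, the function $t\mapsto\lambda_1(\A,\mu_{\psi+t\zeta})$ is discontinuous at $0$.
\end{enumerate}
\end{thmx}

Adding an identity block gives the same examples in every dimension. So the constant $\chi$ in Theorem \ref{thm:A} is optimal for each of its three conclusions, for every $T$, $\psi$, $\theta$ and $d$. Theorem \ref{thm:C}(1) confirms the expectation of \cite{GS19}, and the H\"older exponent need not be small. In fact, no finite amount of smoothness restores the limit laws.

\begin{cor}\label{cor:smooth}
Let $\Lambda$ be a mixing horseshoe of a smooth diffeomorphism, with the equilibrium state of a H\"older potential, and let $r<\infty$. There are $C^r$ maps from a neighborhood of $\Lambda$ to $\SL_2(\R)$ whose cocycles have positive exponent and satisfy the stable law of Theorem \ref{thm:B}. There are others that have positive exponent and satisfy (1) and (2) of Theorem \ref{thm:C}.
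\end{cor}

We do not decide the boundary case $\lambda_1-\lambda_d=\chi$. Also, Theorem \ref{thm:A}(1) is an exponential bound, and does not identify a rate function as in \cite[Theorem B]{PP22}.

The examples start from the constant cocycle $\diag(e^a,e^{-a})$. At rare times we insert a matrix that sends the expanding axis to within $e^{-R}$ of the contracting axis, where $R$ has a heavy tail. Exchanging the Oseledets directions is the mechanism of Ma\~n\'e and Bochi \cite{Bo02}. It was used in the H\"older topology in \cite{BV17,Bu18} to perturb the cocycle, and it also underlies the example in \cite{GS19}.

The difficulty is that exchanges occur with positive frequency and disturb one another. We undo the side effects of each exchange exactly, by two shears placed at a distance $k$ from it. These shears have size about $e^{-2ak}$ and are decided by about $k$ coordinates on either side of them. So they are $\theta$-H\"older as soon as $2a>\chi$. Exchanges that come too close together are treated as a single defect at a larger scale. For this we use the decomposition of sparse sets into islands from the theory of error correction \cite{Ga86,DRS12}. In the end, $\log\|\A^n\|$ is a Birkhoff sum of a heavy-tailed function, up to a tight error.

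The proof of Theorem \ref{thm:A} uses non-uniform holonomies as in \cite{Vi08}, and a version of the invariant subspaces of Furstenberg and Kifer \cite{FK83}. The bundle spanned by the fast directions is close in spirit to the spannability of \cite{BG19}. The passage from (1) to (2) and (3) is an argument of avalanche type; compare \cite{GoS01}.

Section \ref{sec:prelim} collects standard facts, and Section \ref{sec:below} proves Theorem \ref{thm:A}. Section \ref{sec:constr}, which is independent of Section \ref{sec:below}, constructs the cocycles. In Section \ref{sec:appl} we deduce Theorems \ref{thm:B} and \ref{thm:C} and Corollary \ref{cor:smooth}. The Appendix contains two lemmas on scalar Birkhoff sums.

\section{Preliminaries}\label{sec:prelim}

\subsection{Set up}
We write $S_nf$ for Birkhoff sums. The letters $c,C$ denote positive constants that may change from line to line. Intervals are intervals of integers.

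A function or event is \emph{$w$-local} if it depends only on the coordinates $x_i$ with $|i|\le w$. A $w$-local function $f$ has $\theta$-H\"older norm at most $Ce^{\chi w}\|f\|_\infty$.

We write $x=(x^-,x^+)$, with \emph{past} $x^-=(x_i)_{i<0}$ and \emph{future} $x^+=(x_i)_{i\ge0}\in\Sig^+$. For $y\in\Sig^+$ let $W^s(y)=\{x:x^+=y\}$. Two points lie on the same local unstable set if their coordinates agree for $i\le0$.

\subsection{Equilibrium states}
We use the following classical facts \cite{Bow75,PP90,Yo90}.

\begin{enumerate}
\item[(G1)] The cylinder determined by $x_0,\dots,x_{n-1}$ has measure comparable to $e^{S_n\psi(x)-nP(\psi)}$, where $P$ is the pressure. Extending a cylinder by $m$ symbols multiplies its measure by a factor between $ce^{-Cm}$ and $Ce^{-cm}$. If $E$ and $F$ depend on disjoint half-lines of coordinates, then $\mu(E\cap F)\le C\mu(E)\mu(F)$. For a H\"older function $\zeta$, the constants are uniform over the potentials $\psi+t\zeta$ with $|t|$ small, and $\frac{d}{dt}P(\psi+t\zeta)|_{t=0}=\int\zeta\,d\mu$.
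\item[(G2)] If these half-lines are at distance $n$, then $|\mu(E\cap F)-\mu(E)\mu(F)|\le Ce^{-cn}\mu(E)\mu(F)$.
\item[(G3)] Birkhoff sums of H\"older functions satisfy exponential large deviations and the central limit theorem.
\item[(G4)] There is a positive H\"older function $g$ on $\Sig^+$ such that $\LL f(y)=\sum_{\s y'=y}g(y')f(y')$ satisfies $\LL1=1$, with the following property. The measure $\mu$ disintegrates into measures $\mu_y$ on $W^s(y)$, defined for every $y$. Under $\mu_y$, the sequence $Y_n=(\s^{-n}x)^+$ is the Markov chain with operator $\LL$ started at $y$. If $y_0=y_0'$, then $\mu_y\le C\mu_{y'}$ as measures on pasts. Every H\"older function with mean $\bar b$ is cohomologous, through a bounded function, to a H\"older function $b^+$ on $\Sig^+$ with $\LL b^+=\bar b$.
\item[(G5)] For an analytic curve $\psi_t$, the corresponding functions $\log g_t$ extend holomorphically to small complex $t$ in a H\"older space on $\Sig^+$. So do the measures $\mu_t$, as $\LL_t$-invariant functionals on that space.
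\end{enumerate}

\section{Limit laws below the threshold}\label{sec:below}

In this section $\A$ is as in Theorem \ref{thm:A}. Fix $p$, let $\B=\wedge^p\A$, and let $\lambda=\lambda_1+\dots+\lambda_p$. For every $N$, subadditivity gives
\begin{equation}\label{eq:sub}
\log\|\B^n\|\le S_n\big(N^{-1}\log\|\B^N\|\big)+C_N .
\end{equation}
With $N$ large, (G3) yields the upper half of Theorem \ref{thm:A}(1). The task is to prove the lower half.

\subsection{Holonomies}
Choose $N$ such that $b=N^{-1}\log(\|\A^N\|\|(\A^N)^{-1}\|)$ has mean $\bar b<\chi$. Fix $\chi'\in(\bar b,\chi)$, take $b^+$ as in (G4), and set
\[\Gamma(y)=\sup_{n\ge0}\big(S_nb^+(y)-n\chi'\big).\]
The sets $\{\Gamma\le r\}$ are compact, and $\mu\{\Gamma(x^+)>r\}\le Ce^{-cr}$ by (G3). Moreover,
\begin{equation}\label{eq:lindley}
\Gamma(y)=\max\{0,\ b^+(y)-\chi'+\Gamma(\s y)\}.
\end{equation}

Let $x,x'\in W^s(y)$. Apply the analogue of \eqref{eq:sub} to $\A^n$ and to its inverse. It shows that consecutive terms of the sequence $\A^n(x')^{-1}\A^n(x)$ differ by at most
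\[Ce^{-\chi n+S_nb^+(y)}\le Ce^{\Gamma(y)-(\chi-\chi')n}.\]
Taking limits and exterior powers, we get stable holonomies
\[H^s_{x,x'}=\lim_n\B^n(x')^{-1}\B^n(x),\qquad \|H^s_{x,x'}\|\le Ce^{d\,\Gamma(y)} .\]
They are defined when $\Gamma(y)<\infty$, commute with $\B$, and are continuous on each set $\{\Gamma\le r\}$.

Put $\B^{-n}(x)=\B^n(\s^{-n}x)^{-1}$ and
\[\xi(x)=\big\{v:\ \limsup\tfrac1n\log\|\B^{-n}(x)v\|\le-\lambda\big\}.\]
Call $x$ \emph{regular} if $\xi(x)\ne0$ and the backward Birkhoff averages of $b$ at $x$ converge to $\bar b$. For such $x$, the same estimate gives unstable holonomies $H^u_{x,x'}$. They are continuous in $x'$ on the local unstable set of $x$, and $\|(H^u_{\s^{-n}x,\s^{-n}x'})^{\pm1}\|\le e^{o(n)}$ uniformly in $x'$. Hence $\xi(x')=H^u_{x,x'}\xi(x)$, and $x'$ is regular. By Oseledets' theorem and (G4), $\mu_y$-almost every point is regular, for \emph{every} $y$.

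For a regular point with $\Gamma(Y_0)<\infty$, iterating \eqref{eq:lindley} shows that
\begin{equation}\label{eq:rec}
\Gamma(Y_n)=0\ \text{ for infinitely many }n,\qquad \Gamma(Y_n)=o(n).
\end{equation}
The second estimate is uniform over the points of a local unstable set with $\Gamma(Y_0)\le r$.

\subsection{The bundle spanned by the fast directions}
Suppose $\Gamma(y)<\infty$. Let $F(x)$, for $x\in W^s(y)$, be the smallest $H^s$-invariant family of subspaces that contains $\xi(x)$ for $\mu_y$-almost every $x$.

\begin{lem}\label{lem:F}
The dimension of $F$ is constant, $\B(x)F(x)=F(\s x)$, and $F$ is continuous on each set $\{\Gamma(x^+)\le r\}$.
\end{lem}
\begin{proof}
Since $\s_*\mu_y\ll\mu_{\s y}$, we have $\B(x)F(x)\subset F(\s x)$.

Let $x_i\to x$ within $\{\Gamma\le r\}$. The space $F(x)$ is spanned by the holonomy images of finitely many spaces $\xi(z^-,x^+)$. By (G4), the pasts $z^-$ can be chosen regular and such that $\xi(z^-,x_i^+)\subset F(z^-,x_i^+)$ for all large $i$. By continuity of $H^u$ and $H^s$, every limit point of $F(x_i)$ contains $F(x)$.

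Now let $\dim F$ be maximal over $y$, and let $\Gamma(y')<\infty$. Let $y^{(n)}$ consist of the first $n$ symbols of $y$, a connecting word of fixed length, and then $y'$. We have $y^{(n)}\to y$ and $\Gamma(y^{(n)})\le\Gamma(y)+\Gamma(y')+C$. So $\dim F$ is maximal over $y^{(n)}$ for large $n$, and hence also over its forward image $y'$. All three claims follow.
\end{proof}

A \emph{state} is a pair $(y,\ell)$, where $\Gamma(y)<\infty$ and $\ell=(\ell_x)_{x\in W^s(y)}$ is an $H^s$-invariant family of nonzero linear forms on $F(x)$. Put $|\ell|=\inf_x\|\ell_x\|$, so that
\begin{equation}\label{eq:inf}
|\ell|\le\|\ell_x\|\le Ce^{d\,\Gamma(y)}|\ell| .
\end{equation}
The chain $Y_n$ lifts to a Markov chain $(Y_n,\ell^n)$ on states, by $\ell^0=\ell$ and $\ell^{n+1}_x=\ell^n_{\s x}\circ\B(x)$. Because $|\cdot|$ is an infimum, $|\ell^{n+1}|\ge c|\ell^n|$.

Fix a reference past for each symbol. Let $\mathcal K_r$ be the set of states with $\Gamma(y)\le r$ whose form at the reference past has norm $1$. This set is compact by Lemma \ref{lem:F}.

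\begin{lem}\label{lem:growth}
Let $r,C_*,\e>0$ and put $\Phi_n=\log|\ell^n|-C_*\Gamma(Y_n)$. Then
\[\mu_y\{\Phi_m-\Phi_0\ge m(\lambda-\e)\}\to1\quad\text{as }m\to\infty,\]
uniformly over $(y,\ell)\in\mathcal K_r$.
\end{lem}
\begin{proof}
Let $h(y,\ell)$ be the $\mu_y$-probability of the event that $\ell_x$ does not vanish on $\xi(x)$. It is positive by minimality of $F$.

Suppose $(y_i,\ell_i)\to(y,\ell)$ in $\mathcal K_r$. For almost every past $x^-$ in this event, choose $v\in\xi(x^-,y)$ with $\ell_{(x^-,y)}(v)\ne0$. Let $v_i\in\xi(x^-,y_i)\subset F(x^-,y_i)$ be its image under $H^u$. Then
\begin{equation}\label{eq:vi}
(\ell_i)_{(x^-,y_i)}(v_i)\to\ell_{(x^-,y)}(v)\neq0 .
\end{equation}
By Fatou's lemma and (G4), $\liminf h(y_i,\ell_i)\ge c\,h(y,\ell)$. So $h$ is bounded below on $\mathcal K_0$. The martingale $h(Y_n,\ell^n)$ converges almost surely to the indicator of the event, and by \eqref{eq:rec} it does not tend to $0$. Hence $h\equiv1$.

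By compactness, it suffices to prove the lemma along sequences $(y_i,\ell_i)\to(y,\ell)$ and $m_i\to\infty$. Since $h\equiv1$, \eqref{eq:vi} holds for almost every past. Also $\|\B^{-m_i}(x^-,y_i)v_i\|\le e^{-m_i(\lambda-o(1))}$, by the bound on $H^u$. So the form $\ell_i^{m_i}$ has norm at least $e^{m_i(\lambda-o(1))}$ at the point $\s^{-m_i}(x^-,y_i)$. By \eqref{eq:rec} and \eqref{eq:inf}, we get $\liminf(\Phi_{m_i}-\Phi_0)/m_i\ge\lambda$ for almost every past. We conclude using $\mu_{y_i}\le C\mu_y$.
\end{proof}

\subsection{Large deviations}
\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
Let $r=\|b^+-\chi'\|_\infty$. By \eqref{eq:lindley}, $\Gamma$ changes by at most $r$ in each step. So for any $C_*$, the increments of $\Phi_n$ are bounded below.

If $\Gamma(Y_0)>r$, then $\Gamma(Y_1)-\Gamma(Y_0)=b^+(Y_1)-\chi'$, which has mean $\bar b-\chi'<0$. Fix $C_*$ so large that, in this case, $\Phi_1-\Phi_0$ dominates a uniformly bounded variable with mean at least $\lambda$.

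If $\Gamma(Y_0)\le r$, Lemma \ref{lem:growth} gives a fixed $m$ such that $\Phi_m-\Phi_0$ dominates a uniformly bounded variable with mean at least $m(\lambda-2\e)$.

Put $\tau=1$ in the first case and $\tau=m$ in the second. For some small $s>0$ and every initial state,
\[\mathbb E\exp\big(-s[\Phi_\tau-\Phi_0-\tau(\lambda-3\e)]\big)\le1 .\]
Iterate this inequality until the time first exceeds $n-m$, and use the lower bound on the remaining increments. We get $\mathbb E\,e^{-s(\Phi_n-\Phi_0)}\le Ce^{-sn(\lambda-3\e)}$. Hence
\[\mu_y\{\Phi_n-\Phi_0\le n(\lambda-4\e)\}\le Ce^{-s\e n}\]
for every state. By \eqref{eq:inf},
\[\log\|\B^n(\s^{-n}x)\|\ge\Phi_n-\Phi_0-(C_*+d)\Gamma(y)-C .\]
Integrating in $y$ and using the exponential tail of $\Gamma$ finishes the proof.
\end{proof}

\subsection{Central limit theorem and analyticity}
\begin{proof}[Proof of Theorem \ref{thm:A}(2) and (3)]
For $G\in\GL_d(\R)$, let $e(G)$ be a unit vector along a longest axis of the image of the unit ball. Let $\delta(G)=\|\wedge^2G\|/\|G\|^2\le1$. The singular value decomposition gives
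\begin{equation}\label{eq:svd}
\sin\angle\big(e(GH),e(G)\big)\le\|H\|\|H^{-1}\|\,\delta(G).
\end{equation}

Fix a large integer $r$. Let $x^{[n]}$ be a point that agrees with $x$ for $|i|\le rn$ and depends only on these coordinates. Put
\[G_n(x)=\A^n(\s^{-n}x^{[n]}),\qquad \varphi_n(x)=\log\|\A(x^{[n]})\,e(G_n(x))\| .\]
For $r$ large, $G_n(x)=\A^n(\s^{-n}x)H$ with $\|H-I\|\le1/2$. So $G_n^{-1}G_{n+1}$ and its inverse are bounded, and \eqref{eq:svd} gives
\[|\varphi_{n+1}-\varphi_n|\le C\big(\delta(G_n)+e^{-\chi n}\big).\]
Part (1) with $p=1,2$, together with $\lambda_1>\lambda_2$, gives $\int\delta(G_n)\,d\mu\le Ce^{-cn}$. Therefore
\begin{equation}\label{eq:approx}
\|\varphi_{n+1}-\varphi_n\|_{L^2(\mu)}\le Ce^{-cn}.
\end{equation}

Consider any ergodic measure whose top exponent is simple. By Oseledets' theorem and \eqref{eq:svd}, $e(G_n(x))$ converges almost everywhere, up to sign, to a unit vector $e(x)$ in the top Oseledets direction. So $\varphi_n\to\varphi:=\log\|\A(x)e(x)\|$ boundedly. The integral of $\varphi$ is the top exponent, and $\log\|\A^N(x)\|-S_N\varphi(x)$ is bounded in $N$ for almost every $x$.

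The function $\varphi_n$ is $rn$-local. By \eqref{eq:approx} and Lemma \ref{lem:var},
\[\sup_N N^{-1}\var S_N(\varphi-\varphi_n)\to0\quad\text{as }n\to\infty.\]
Each $\varphi_n$ satisfies the central limit theorem by (G3). Hence so does $\varphi$, and (2) follows.

For (3), let $f$ depend only on $x_0,\dots,x_{w-1}$. By (G1), (G5) and bounded distortion, $\LL_t^wf$ has H\"older norm at most $Ce^{C|t|w}\int|f|\,d\mu$. So $t\mapsto\mu_t(f)=\mu_t(\LL_t^wf)$ is holomorphic on a fixed disc, and
\[|\mu_t(f)|\le Ce^{C|t|w}\int|f|\,d\mu .\]
By shift invariance, the same holds for $w$-local functions on $\Sig$.

It follows that $\int\delta(G_n)\,d\mu_t$ decays exponentially for small real $t$, so the top exponent of $\mu_t$ is simple. This exponent equals
\[\mu_t(\varphi_1)+\sum_{n\ge1}\mu_t(\varphi_{n+1}-\varphi_n).\]
By \eqref{eq:approx}, the series converges uniformly on a small complex disc.
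\end{proof}

\section{Construction of the cocycles}\label{sec:constr}

The goal of this section is Theorem \ref{thm:structure}, which expresses $\log\|\A^N\|$ as a Birkhoff sum. Until that theorem, the construction is deterministic and is carried out for every $x\in\Sig$.

\subsection{Sites and parameters}
Fix two distinct periodic orbits. Choose a point $z$ that follows the first on all sufficiently negative coordinates and the second on all sufficiently positive ones. Let
\[\Omega_k=\{x:x_i=z_i\text{ for }|i|\le k\},\qquad k(x)=\sup\{k:x\in\Omega_k\}.\]

\begin{lem}\label{lem:sep}
There is $c_0$ with the following property. If $k,k'\ge c_0$, $j\ne j'$, $\s^jx\in\Omega_k$ and $\s^{j'}x\in\Omega_{k'}$, then $|j-j'|>k+k'-c_0$.
\end{lem}
\begin{proof}
Choose $c$ such that $z$ follows the two orbits for $|i|\ge c$, no word of length $c$ occurs in both orbits, and $z_{-c}\dots z_c$ occurs only once in $z$. Say $j<j'$. The last property gives $j'-j>\max(k,k')-c$. So $x$ follows both orbits on $[j'-k'+2c,\ j+k-2c]$, and this interval has fewer than $c$ points. Take $c_0=5c$.
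\end{proof}

Fix $a>\chi/2$ and $0<\e\le\min(1,a)/100$ with $2(a-\e)>\chi$. Put
\[\gamma=5(a+1),\qquad c_1=13\chi+\gamma+1,\qquad C_1=2\gamma+c_1+1,\qquad C_2=C_1+\gamma .\]
Choose an integer $K\ge4$ with
\begin{equation}\label{eq:K}
2(a-\e)(K-3)-C_1\ \ge\ \max\{\chi(K+11)+1,\ c_1\}.
\end{equation}
This is the only place where $2a>\chi$ is used.

Next we take an integer $Q$ that is large in terms of all previous constants. Finally we take $L_0\in100\Z$ and $\kappa_0\ge c_0$ that are large in terms of $Q$. The construction depends on the following data.
\begin{enumerate}
\item[(D1)] Integers $Q_n\ge Q$ with $\sum_{n\ge0}1/Q_n\le6/Q$. We put $L_{n+1}=Q_nL_n$ and $I_n=L_{n+1}/100$.
\item[(D2)] Integers $\kappa_0\le\kappa_1\le\cdots$ with $\kappa_{n+1}\le\sqrt{L_n}$.
\item[(D3)] A function $R$ on $\Omega_{\kappa_0}$ with $R(z)=\infty$. On each shell $\{k(x)=k\}$ it is $(2k+2)$-local and at least $k^2$. Moreover, $R(x)\le\gamma L_n$ whenever $k(x)<\kappa_{n+1}$.
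\end{enumerate}

Given $x$, an integer $j$ is a \emph{site} if $\s^jx\in\Omega_{\kappa_0}$. We write $k_j=k(\s^jx)$ and $R_j=R(\s^jx)$. By Lemma \ref{lem:sep},
\begin{equation}\label{eq:far}
|j-j'|>k_j\quad\text{for distinct sites }j,j'.
\end{equation}
All definitions below commute with the shift.

\subsection{Islands and blocks}
Let $E_0$ be the set of sites. Given $E_n$, we make the following definitions.
\begin{itemize}
\item An \emph{$n$-island} is a nonempty set $X\subset E_n$ of diameter at most $L_n$, at distance more than $I_n$ from $E_n\setminus X$.
\item An $n$-island is \emph{dormant} if it is a singleton $\{j\}$ with $k_j\ge\kappa_{n+1}$. The other $n$-islands are \emph{$n$-clusters}.
\item $E_{n+1}$ is obtained from $E_n$ by deleting all $n$-clusters.
\item A point $j\in E_n$ is \emph{$n$-intact} if $n=0$ or $\{j\}$ is an $(n-1)$-island.
\end{itemize}

Suppose $j\in E_{n+1}$ is not $(n+1)$-intact. Then some other $j'\in E_n$ lies within $I_n$ of $j$. An $n$-cluster containing $j'$ would contain $j$, so $j'\in E_{n+1}$. Thus $\{j\}$ is not an $(n+1)$-island. We have shown that
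\begin{equation}\label{eq:intact}
\text{if $\{j\}$ is an $n$-island, then $j$ is $n$-intact.}
\end{equation}
In particular, an $n$-intact point forms a dormant island at every level below $n$.

We now attach an interval, called an \emph{$n$-block}, to each $n$-cluster. An integer is \emph{$n$-free} if it lies in no block of level less than $n$. For $j\in E_n$, let $u(j)$ and $u'(j)$ be the last $n$-free integers at or before $j-KL_n$ and $j-L_n$, respectively. Let $v'(j)$ and $v(j)$ be the first $n$-free integers at or after $j+2L_n$ and $j+KL_n$, respectively. The block of an $n$-cluster with leftmost point $j$ is $[u(j),v(j)]$.

\begin{lem}\label{lem:blocks}
The following hold for every $n$.
\begin{enumerate}
\item Each of $u,u',v',v$ is at distance less than $L_n$ from the integer used to define it. In particular, an $n$-block has at most $3KL_n$ points.
\item An interval $J$ with $|J|\ge I_n$ meets at most $300|J|/L_{n+1}$ blocks of level $n$.
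\item Two blocks are disjoint or nested, and the points of $E_n$ are $n$-free.
\item The events ``$0\in E_n$'' and ``$0$ is $n$-free'' are $L_n/20$-local.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $n$. By (1) and (2) at lower levels, the blocks of level less than $n$ cover at most a proportion $\sum_m900K/Q_m<1$ of any interval of $L_n$ integers. This gives (1).

Distinct $n$-clusters are more than $I_n$ apart, and $I_n>2(K+1)L_n$. This gives (2). It also shows that $n$-blocks are disjoint from each other and from $E_{n+1}$. The endpoints of an $n$-block lie in no lower block, so (3) follows.

The two events at level $n+1$ are decided by the level $n$ events at distance at most $I_n+(K+3)L_n$, and by conditions $k_j\ge\kappa_{n+1}$ at such distances. Since $I_n+(K+4)L_n\le L_{n+1}/20$, we get (4).
\end{proof}

Deciding whether a set is an $n$-cluster takes about $I_n$ coordinates. This is too many for the H\"older estimate, so the corrections below are triggered by a cheaper test. Call $j\in E_n$ an \emph{$n$-leader} if
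\begin{itemize}
\item $E_n$ misses $[j-L_n,j)$, and
\item either $E_n$ meets $(j,j+L_n]$, or $k_j<\kappa_{n+1}$.
\end{itemize}
Distinct $n$-leaders are more than $L_n$ apart. An $n$-cluster has exactly one leader, its leftmost point, and a dormant island has none. Every other $n$-leader is a point of $E_{n+1}$ that is not $(n+1)$-intact. The corrections made by these other leaders serve no purpose, and are absorbed at a later level.

\subsection{The corrections}
Put $D=\diag(e^a,e^{-a})$ and
\[M(\delta)=\begin{pmatrix}\delta&-1\\1&0\end{pmatrix},\qquad U(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad V(s)=\begin{pmatrix}1&0\\s&1\end{pmatrix}.\]
Let $\A_0=M(e^{-R})D$ on $\Omega_{\kappa_0}$ and $\A_0=D$ elsewhere. Suppose two points of $\Omega_{\kappa_0}$ agree for $|i|\le m$. By (D3), their values of $R$ are either equal or both at least $(m/2-1)^2$. So $\A_0$ is $\theta$-H\"older.

We define inductively scalar functions $s_n^0,s_n^+,s_n^-,\Delta_n$ on $\Sig$, and set
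\begin{equation}\label{eq:An}
\A_{n+1}=V(s_n^+)\,U(s_n^0)\,\A_n\,U(s_n^-).
\end{equation}
The induction hypothesis is that for $m<n$ these four functions are $L_{m+1}/20$-local, with
\begin{equation}\label{eq:hyp}
|s_m^0|,\ |s_m^\pm|\le e^{-c_1L_m},\qquad|\Delta_m|\le C_2L_m .
\end{equation}
Since $L_0$ is large, it implies $\|\A_n^{\pm1}\|\le e^{a+1}$.

For an interval $J=[p,q]$, put
\[\Pi_n(J)=\A_n(\s^qx)\cdots\A_n(\s^px),\qquad \omega_n(J)=\sum_{i\in J}\Big(a-\sum_{m<n}\Delta_m(\s^ix)\Big).\]
The function $\Delta_m$ will vanish unless $0$ is the leader of an $m$-cluster. So Lemma \ref{lem:blocks}(2) gives, for $|J|\ge L_n/100$,
\begin{equation}\label{eq:density}
\sum_{i\in J}\sum_{m<n}|\Delta_m(\s^ix)|\le\sum_m\frac{300C_2}{Q_m}|J|\le\e|J| .
\end{equation}

Let $j$ be an $n$-leader, and let $P=\Pi_n([u',v'])$. This interval has at most $5L_n$ points, so $\|P^{\pm1}\|\le e^{\gamma L_n}$. Set
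\[s^0(j)=\begin{cases}0&\text{if }|P_{11}|\ge\frac14e^{-(c_1+\gamma)L_n},\\ e^{-c_1L_n}&\text{otherwise,}\end{cases}\qquad P'=U(s^0(j))P .\]
In the second case $|P_{21}|\ge\frac34e^{-\gamma L_n}$. So in both cases $|P'_{11}|\ge\frac14e^{-(c_1+\gamma)L_n}$, and therefore
\begin{equation}\label{eq:P}
\big|\log|P'_{11}|\big|\le C_1L_n,\qquad |P'_{21}/P'_{11}|,\ |P'_{12}/P'_{11}|\le e^{C_1L_n}.
\end{equation}
Now define
\[s^+(j)=-e^{-2\omega_n((v',v])}\frac{P'_{21}}{P'_{11}},\qquad s^-(j)=-e^{-2\omega_n([u,u'))}\frac{P'_{12}}{P'_{11}} .\]

Let $s_n^0(x)=s^0(j)$ if $v'(j)=0$ for some $n$-leader $j$, and let $s^0_n(x)=0$ otherwise. Such a leader is unique, by Lemma \ref{lem:blocks}(1). Define $s_n^+$ and $s_n^-$ in the same way, using the conditions $v(j)=0$ and $u(j)=0$.

Finally, if $0$ is the leader of an $n$-cluster, put
\[\Delta_n(x)=\omega_n([u',v'])-\log|P'_{11}| ,\]
and put $\Delta_n(x)=0$ otherwise. This is the loss of growth caused by the cluster.

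\begin{lem}\label{lem:holder}
The induction hypothesis holds at level $n$, and $s_n^0,s_n^\pm$ have $\theta$-H\"older norm at most $Ce^{-L_n}$. Hence $\A_n$ converges to a $\theta$-H\"older cocycle $\A\colon\Sig\to\SL_2(\R)$.
\end{lem}
\begin{proof}
Let $j$ be an $n$-leader. Then $k_j\le L_n$, by (D2) or \eqref{eq:far}. Every other site $j'\in[u',v']$ has $k_{j'}<3L_n$, by \eqref{eq:far}. By (D3) and the induction hypothesis, the coordinates within $10L_n$ of $j$ therefore decide whether $j$ is a leader and determine $u'$, $v'$ and $P$.

It follows that $s_n^0$ is $13L_n$-local. Likewise $s_n^\pm$ is $(K+11)L_n$-local, because the leader lies within $(K+1)L_n$ of the origin. The function $\Delta_n$ is $(I_n+10L_n)$-local. All these radii are at most $L_{n+1}/20$.

The intervals $(v',v]$ and $[u,u')$ have at least $(K-3)L_n$ points. By \eqref{eq:density} and \eqref{eq:P},
\[|s_n^\pm|\le\exp\big(C_1L_n-2(a-\e)(K-3)L_n\big),\qquad|\Delta_n|\le\gamma L_n+C_1L_n .\]
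Now \eqref{eq:hyp} and the H\"older bounds follow from \eqref{eq:K} and the choice of $c_1$. The products \eqref{eq:An} then converge in the Banach algebra of $\theta$-H\"older matrix functions.
\end{proof}

Sites are more than $\kappa_0$ apart and $\|M(\delta)\|\le2$ for $0\le\delta\le1$. Since $\kappa_0$ and $L_0$ are large, \eqref{eq:hyp} gives
\begin{equation}\label{eq:upper}
\log\|\A^\ell(x)\|\le(a+\e)\ell\qquad\text{for all $x$ and all }\ell\ge L_0 .
\end{equation}

\subsection{Exact diagonalization}
An interval $J$ is \emph{$n$-clean} if
\begin{enumerate}
\item[(i)] it contains every block of level less than $n$ that it meets,
\item[(ii)] it is disjoint from $E_n$, and
\item[(iii)] every point of $E_n$ within $L_n/20$ of it is $n$-intact.
\end{enumerate}

\begin{lem}\label{lem:diag}
If $J$ is $n$-clean, then $\Pi_n(J)=\pm\diag(e^{\omega_n(J)},e^{-\omega_n(J)})$.
\end{lem}
\begin{proof}
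A $0$-clean interval contains no site, so the claim holds for $n=0$. Assume it for $n$, and let $J$ be $(n+1)$-clean.

An $n$-leader that belongs to no $n$-cluster is not $(n+1)$-intact. So it lies more than $L_{n+1}/20$ from $J$, and its corrections miss $J$. Split $J$ into the $n$-blocks that it contains and the gaps between them.

No correction of level $n$ falls in a gap. We check that each gap is $n$-clean. Condition (i) holds because the endpoints of $n$-blocks are $n$-free, and (ii) is clear. For (iii), consider a point of $E_n$ that is not $n$-intact. If it lies in an $n$-cluster, it is at least $(K-1)L_n$ from the complement of its block. Otherwise it lies in $E_{n+1}$ and is not $(n+1)$-intact, by \eqref{eq:intact}, so it is far from $J$. Thus the claim holds for gaps.

Now take an $n$-block $[u,v]$ with leader $j$. It contains only the three level $n$ corrections made by $j$. The intervals $[u,u')$ and $(v',v]$ are $n$-clean, so their products $G_-$ and $G_+$ under $\Pi_n$ are diagonal, with entries given by $\omega_n$. Moving the two outer shears through $G_\pm$ gives
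\begin{align*}
\Pi_{n+1}([u,v])&=V(s^+(j))\,G_+P'G_-\,U(s^-(j))\\
&=G_+\,V(-P'_{21}/P'_{11})\,P'\,U(-P'_{12}/P'_{11})\,G_-\\
&=G_+\diag(P'_{11},1/P'_{11})\,G_- .
\end{align*}
By the definition of $\Delta_n$, the first entry has modulus $e^{\omega_{n+1}([u,v])}$. Multiplying over blocks and gaps completes the induction.
\end{proof}

Suppose $j$ is $n$-intact. At each level below $n$ it forms a dormant island, so no correction is made at $j$ and $\Delta_m(\s^jx)=0$ for $m<n$. Suppose also that $J=J_-\cup\{j\}\cup J_+$, where $J_-$ and $J_+$ are $n$-clean intervals to the left and right of $j$. Then
\begin{equation}\label{eq:single}
\Pi_n(J)=G_+M(e^{-R_j})D\,G_-,\qquad G_\pm=\pm\diag(e^{\omega_n(J_\pm)},e^{-\omega_n(J_\pm)}),
\end{equation}
for some choice of the two leading signs.

This applies to $J=[u',v']$ when $\{j\}$ is an $n$-cluster. In that case $R_j\le\gamma L_n$ by (D3), so $|P_{11}|=e^{\omega_n(J)-R_j}\ge e^{-\gamma L_n}$ and $s^0(j)=0$. Hence
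\begin{equation}\label{eq:loss}
\Delta_n(x)=R(x)\quad\text{if $\{0\}$ is an $n$-cluster.}
\end{equation}

\begin{thm}\label{thm:structure}
Suppose $\sum_nL_n\,\mu\{0\in E_n\}<\infty$, and let $\Delta=\sum_n\Delta_n$. Then $\int|\Delta|\,d\mu\le\e$. There is a measurable function $\Theta$, finite almost everywhere, such that almost everywhere and for all $N\ge1$,
\[\Big|\log\|\A^N\|-|S_N(a-\Delta)|\Big|\le\Theta+\Theta\circ\s^{N-1}.\]
In particular, $\lambda_1=a-\int\Delta\,d\mu\in[a-\e,a+\e]$.
\end{thm}
\begin{proof}
Integrating \eqref{eq:density} gives $\sum_n\int|\Delta_n|\,d\mu\le\e$.

By the Borel--Cantelli lemma, for almost every $x$ and every $i$ we have $\dist(i,E_n)>(K+1)L_n$ for all large $n$. So $i$ lies in finitely many blocks and receives finitely many corrections. Let $B(i)$ be the largest block containing $i$, or $\{i\}$ if there is none.

The interval $J=B(0)\cup[0,N)\cup B(N-1)$ is $n$-clean for all large $n$. For such $n$, the product of $\A$ over $J$ equals $\Pi_n(J)$, and $\omega_n(J)=\sum_{i\in J}(a-\Delta(\s^ix))$. The estimate follows from Lemma \ref{lem:diag}, with
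\[\Theta(x)=\sum_{i\in B(0)}\big(2a+1+|\Delta(\s^ix)|\big).\qedhere\]
\end{proof}

\section{Applications of Theorem \ref{thm:structure}}\label{sec: appl}\label{sec:appl}

\subsection{The probability of reaching a high level}
Let $\zeta$ be the indicator of a clopen set of $\mu$-measure less than $1/2$ that contains the two periodic orbits used to define $z$. Put $\mu_t=\mu_{\psi+t\zeta}$.

For some $t_0>0$ and all $0\le t\le t_0$, we have $0\le P(\psi+t\zeta)-P(\psi)\le3t/4$. Also $\sum_{|i|\le k}\zeta(\s^iz)=2k+O(1)$. So (G1) gives a constant $C_3\ge1$ with
\begin{equation}\label{eq:tilt}
C_3^{-1}e^{tk/2}\le\frac{\mu_t(\Omega_k)}{\mu(\Omega_k)}\le\frac{C_3}2e^{2tk}.
\end{equation}

Let $\nu$ be any of these measures. By (G1) there is $C_0\ge1$ such that $\nu(E\cap F)\le C_0\nu(E)\nu(F)$ for events on disjoint half-lines, and
\begin{equation}\label{eq:qb}
\nu(\Omega_k\cap F)\le\nu(\Omega_{k-c_0}\cap F)\le C_0\nu(\Omega_k)\nu(F)
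\end{equation}
whenever $F$ depends only on the coordinates $i>k-c_0$, or only on $i<c_0-k$. The constants $C_0$ and $C_3$ do not depend on the parameters of Section \ref{sec:constr}.

Define events $W_0(j)=\{k_j\ge\kappa_0\}$ and
\[W_{n+1}(j)=\{k_j\ge\kappa_{n+1}\}\ \cup\bigcup_{L_n/2<|j'-j|\le2I_n}W_n(j)\cap W_n(j').\]
Put $w_n=\nu(W_n(0))$ and $w_{-1}=w_0$.

\begin{lem}\label{lem:prob}
We have $\{j\in E_n\}\subset W_n(j)$, and the following hold.
\begin{enumerate}
\item Suppose $\nu(\Omega_{\kappa_n})\le\pi_n$ for $n\le m$ and $4C_0L_{n+1}\pi_n^2\le\pi_{n+1}$ for $n<m$. Then $w_n\le2\pi_n$ for $n\le m$.
\item For $k\ge\kappa_0$ and $r\ge1$, the event that $x\in\Omega_k$, that $0$ is $n$-intact, and that $E_n$ has another point within $r$ of $0$ has $\nu$-measure at most $2C_0r\,w_{n-1}\nu(\Omega_k)$.
\item For $n\ge1$, the event that $0$ lies in an $n$-cluster with more than one point has $\nu$-measure at most $2C_0L_nw_{n-1}^2$.
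\end{enumerate}
\end{lem}
\begin{proof}
Suppose $j\in E_n$ lies in no $n$-island. Then $E_n\cap[j-L_n/2,j+L_n/2]$ is not an island, so
\begin{equation}\label{eq:partner}
\text{there is $j'\in E_n$ with } L_n/2<|j'-j|\le2I_n .
\end{equation}
This gives the inclusion by induction.

Also by induction, $W_n(j)$ is a union of \emph{certificates}. A certificate is a finite intersection of events $\{k_i\ge\kappa\}$, with $\kappa\ge\kappa_0$ and with $[i-\kappa,i+\kappa]$ within $L_n/20$ of $j$. Hence
\[w_{n+1}\le\nu(\Omega_{\kappa_{n+1}})+C_0L_{n+1}w_n^2,\]
and (1) follows.

For (2), let $j$ be the other point, say $j>0$. If $n\ge1$, then $j>I_{n-1}$ because $0$ is intact, and $W_{n-1}(j)$ holds. All indices $i$ in a certificate for $W_{n-1}(j)$ are positive. If the certificate is compatible with $\Omega_k$, Lemma \ref{lem:sep} shows that it involves only coordinates greater than $k-c_0$. Apply \eqref{eq:qb} to the union of these certificates and sum over $j$. For $n=0$, argue in the same way with $W_0(j)$.

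For (3), there is $j\in E_{n-1}$ with $L_{n-1}/2<|j|\le L_n$. If $0$ is $n$-intact, take another point of the cluster. Otherwise use \eqref{eq:partner}. So $W_{n-1}(0)\cap W_{n-1}(j)$ holds, and the bound follows by summing over $j$.
\end{proof}

We say that $0$ \emph{collides at level $n$} if it is $n$-intact but $\{0\}$ is not an $n$-island. By Lemma \ref{lem:prob}(2) with $r=I_n$,
\begin{equation}\label{eq:coll}
\nu\big(\Omega_k\cap\{0\text{ collides at level }n\}\big)\le C_0L_{n+1}w_{n-1}\,\nu(\Omega_k).
\end{equation}

\subsection{Stable laws}
\begin{proof}[Proof of Theorem \ref{thm:B}]
We may decrease $\e$. Take $\nu=\mu$ and $Q_n=2^nQ$, so that $Q_n=L_n^{o(1)}$. Let $\kappa_{n+1}$ be the largest $\kappa$ with $\mu(\Omega_\kappa)\ge L_n^{-\beta}$, and let $\kappa_0=\kappa_1$.

For $k\ge\kappa_0$, partition the shell $\{k(x)=k\}$ into cylinders on the coordinates $|i|\le2k+2$. List all these cylinders as $X_1,X_2,\dots$, in order of nondecreasing $k$. Put
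\[p_i=\sum_{l\ge i}\mu(X_l),\qquad R=p_i^{-1/\beta}\ \text{ on }X_i,\]
and extend $R$ by $0$ outside $\Omega_{\kappa_0}$.

On the $k$-th shell, $\mu(\Omega_k)^{-1/\beta}\le R\le\mu(\Omega_{k+1})^{-1/\beta}$. By (G1), conditions (D1)--(D3) hold when $L_0$ is large. Also by (G1), $p_{i+1}/p_i\to1$. Hence
\begin{equation}\label{eq:tail}
\mu(R>s)\le s^{-\beta},\qquad s^\beta\mu(R>s)\to1\ \text{ as }s\to\infty .
\end{equation}
Moreover, for each $s>0$ there is $k\ge\kappa_0$ with
\begin{equation}\label{eq:tail2}
\{R>s\}\subset\Omega_k,\qquad\mu(\Omega_k)\le Cs^{-\beta}.
\end{equation}

Since $\beta>1$ and $L_0$ is large, Lemma \ref{lem:prob}(1) applies with $\pi_n=CL_{n-1}^{-\beta}$, where $L_{-1}=L_0$. Thus $w_n\le L_n^{-\beta+o(1)}$, and Theorem \ref{thm:structure} applies. It gives $|\lambda_1-a|\le\e$ and shows that
\[\log\|\A^N\|-N\lambda_1+S_N\Delta-N\textstyle\int\Delta\,d\mu\]
is tight. By Lemma \ref{lem:stable}, it remains to prove that
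\begin{equation}\label{eq:goal}
\Big\|S_N(\Delta-R)-N\textstyle\int(\Delta-R)\,d\mu\Big\|_{L^1}=o(N^{1/\beta}).
\end{equation}

Let $h_n=\Delta_n$ if $0$ lies in an $n$-cluster with more than one point, and $h_n=0$ otherwise. Let $f_n=R$ if $0$ collides at level $n$, and $f_n=0$ otherwise. Almost surely, a site at $0$ eventually belongs to a cluster. If this cluster is $\{0\}$, then $0$ never collides, and $\Delta=R$ by \eqref{eq:loss}. Otherwise $0$ collides at exactly one level, by \eqref{eq:intact}. Therefore
\[\Delta-R=\sum_n(h_n-f_n)\qquad\text{almost everywhere and in }L^1 .\]

The functions $h_n$ and $f_n$ are bounded and $L_{n+1}/20$-local. For $f_n$, this holds because a collision forces $k(x)<I_n$, by \eqref{eq:far}. For $n\ge1$, the times along an orbit at which either one is nonzero are more than $I_{n-1}$ apart. So Lemma \ref{lem:var} applies to each with $q\le5Q_n$.

By Lemma \ref{lem:prob}(3) and \eqref{eq:hyp}, and by \eqref{eq:coll} and \eqref{eq:tail2},
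\[\mu(|h_n|>s)\le CL_n^{1+\beta}w_{n-1}^2\,s^{-\beta},\qquad\mu(f_n>s)\le CL_{n+1}w_{n-1}\,s^{-\beta}.\]
Both coefficients are at most $L_n^{1-\beta+o(1)}$. By Lemma \ref{lem:var}, the contribution of level $n\ge1$ to \eqref{eq:goal} is at most $L_n^{(1-\beta)/2+o(1)}N^{1/\beta}$, uniformly in $N$, and these coefficients are summable. By the same lemma, each fixed level contributes $O(\sqrt N)=o(N^{1/\beta})$. Dominated convergence gives \eqref{eq:goal}.
\end{proof}

\subsection{Slow large deviations and discontinuity}
Put $c_*=1/(32C_0)$, and decrease $\e$ so that $\e\le c_*a/80$. Choose integers $0=n_0<n_1<\cdots$ such that, for $i\ge1$, we have $n_i\ge i^2(1+n_{i-1})^2$ and $u_\ell\le16^{-i}$ for all $\ell\ge n_i$. Let
\[Q_n=Q\min_{i\ge0}2^{\,i+|n-n_i|},\qquad\pi_n=Q_n^{-3}/L_n .\]
Then (D1) holds, $\frac12\le Q_{n+1}/Q_n\le2$, $Q_n\le2^nQ$, and $Q_{n_i}\le2^iQ$. For $L_0\ge Q^6$, induction gives $Q_n^6\le L_n$, so $\pi_n\ge L_n^{-3/2}$.

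With $n_{-1}=-1$, put
\[\tau_n=\max\{L_n^{-2},\pi_{n_i}\}\qquad\text{for }n_{i-1}<n\le n_i .\]
This sequence is nonincreasing, with $\tau_n\le\pi_n$ and $\tau_{n_i}=\pi_{n_i}$. Let $\kappa_n$ be the least $\kappa$ with $\mu(\Omega_\kappa)\le\tau_n$. By (G1),
\begin{equation}\label{eq:kappa}
c\tau_n\le\mu(\Omega_{\kappa_n})\le\tau_n,\qquad c\log L_n\le\kappa_n\le C\log L_n .
\end{equation}
Set $R(x)=\gamma L_n$ when $\kappa_n\le k(x)<\kappa_{n+1}$. Then (D2) and (D3) hold when $L_0$ is large.

Since $Q$ is large, $4C_0L_{n+1}(C_3\pi_n)^2\le C_3\pi_{n+1}$. So Lemma \ref{lem:prob}(1) gives $L_n\mu\{0\in E_n\}\le2C_3Q_n^{-3}$, and Theorem \ref{thm:structure} gives $|\lambda_1(\A,\mu)-a|\le\e$.

\begin{lem}\label{lem:dev}
Let $m\ge1$ and $\ell=L_m$. Suppose that $\nu(\Omega_{\kappa_n})\le\pi_n':=\max\{C_3\pi_n,\ c_*/\ell\}$ for all $n\le m$. Then
\[\nu\{\log\|\A^\ell\|\le a\ell/4\}\ge\ell\,\nu(\Omega_{\kappa_m})/20 .\]
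\end{lem}
\begin{proof}
We have $4C_0L_{n+1}(\pi'_n)^2\le\pi'_{n+1}$ for $n<m$. So $w_n\le2\pi_n'$ for $n\le m$, by Lemma \ref{lem:prob}(1).

Let $\mathcal E_j$ be the event that $k_j\ge\kappa_m$, that $j$ is $m$-intact, and that no other point of $E_m$ lies within $\ell$ of $j$. On $\Omega_{\kappa_m}$, the origin is $m$-intact unless it collides at some level below $m$. By \eqref{eq:coll} and Lemma \ref{lem:prob}(2), the conditional probability that $\mathcal E_0$ fails, given $\Omega_{\kappa_m}$, is at most
\[C_0\Big(\sum_{n<m}L_{n+1}w_{n-1}+2\ell w_{m-1}\Big)\le2C_0\Big(\frac{13C_3}{Q}+4c_*\Big)\le\frac12 .\]
The events $\mathcal E_j$ with $0.45\ell\le j\le0.55\ell$ are disjoint. So their union has measure at least $\ell\,\nu(\Omega_{\kappa_m})/20$.

Suppose one of these events occurs. Enlarge $[0,\ell)$ to an interval $J$ by adding the largest blocks of level less than $m$ that contain its endpoints. This adds at most $3K\ell/Q$ points at each end. The parts $J_\pm$ of $J$ on the two sides of $j$ are $m$-clean, and each has between $0.44\ell$ and $0.56\ell$ points. By \eqref{eq:density},
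\[|\omega_m(J_+)-\omega_m(J_-)|\le0.14\,a\ell .\]
Since $R_j\ge\gamma\ell$, the diagonal entries of the matrix \eqref{eq:single} have modulus at most $1$. Its off-diagonal entries have modulus at most $e^{0.14a\ell+a}$.

Removing the added points multiplies the norm by at most $e^{6K(a+1)\ell/Q}\le e^{0.01a\ell}$. By \eqref{eq:hyp}, replacing $\A_m$ with $\A$ changes the product over $[0,\ell)$ by at most $C\ell e^{(a+1-c_1)\ell}\le1$. Hence $\log\|\A^\ell\|\le a\ell/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $i$ be large, $m=n_i$ and $\ell=L_m\ge n_i$. Constants may now depend on $Q$ and $L_0$, but not on $i$.

Lemma \ref{lem:dev} applies to $\nu=\mu$. Since $a/4\le\lambda_1/2$, \eqref{eq:kappa} gives
\[\mu\{\log\|\A^\ell\|\le\ell\lambda_1/2\}\ge cQ_m^{-3}\ge c\,8^{-i}\ge16^{-i}\ge u_\ell .\]
This proves (1).

For (2), note that $c\,8^{-i}\le\ell\mu(\Omega_{\kappa_m})<c_*$ and $\kappa_m\ge cn_i$. By \eqref{eq:tilt} and continuity, there is $t_i$ with
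\[0<t_i\le Ci/n_i,\qquad\mu_{t_i}(\Omega_{\kappa_m})=c_*/\ell .\]
We check the hypothesis of Lemma \ref{lem:dev} for $\nu=\mu_{t_i}$, in three cases.
\begin{itemize}
\item If $n\le n_{i-1}$, then $\kappa_n\le C(1+n_{i-1})^2$, so $t_i\kappa_n\le C/i$. By \eqref{eq:tilt}, $\nu(\Omega_{\kappa_n})\le C_3\pi_n$.
\item If $n_{i-1}<n\le m$ and $\tau_n=\tau_m$, then $\kappa_n=\kappa_m$, so $\nu(\Omega_{\kappa_n})=c_*/\ell$.
\item Otherwise $\tau_n=L_n^{-2}$, and $\nu(\Omega_{\kappa_n})\le C_3L_n^{-2+Ct_i}\le C_3L_n^{-3/2}\le C_3\pi_n$.
\end{itemize}
So $\log\|\A^\ell\|\le a\ell/4$ with $\mu_{t_i}$-probability at least $c_*/20$. By subadditivity and \eqref{eq:upper},
\[\lambda_1(\A,\mu_{t_i})\le\frac1\ell\int\log\|\A^\ell\|\,d\mu_{t_i}\le a+\e-\frac{3c_*a}{80}\le a-2\e .\]
Since $t_i\to0$ and $\lambda_1(\A,\mu)\ge a-\e$, the exponent is discontinuous at $t=0$.
\end{proof}

\subsection{Smooth cocycles over horseshoes}
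\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Let $h\colon\Sig\to\Lambda$ be a H\"older conjugacy with a mixing subshift of finite type. The diffeomorphism is bi-Lipschitz near $\Lambda$, so $\dist(hx,hy)\ge c\,\dist(x,y)^s$ for some $s>0$.

Apply Theorem \ref{thm:B} or \ref{thm:C} with $\theta=s(r+1)$. Then $\A\circ h^{-1}$ varies by at most $C\dist^{\,r+1}$ on $\Lambda$. By Whitney's extension theorem \cite{Wh34}, applied with all derivatives equal to zero on $\Lambda$, it extends to a $C^r$ matrix function. Near $\Lambda$, divide by the square root of the determinant.
\end{proof}

\section{Appendix}

\subsection{Sums of local functions}
\begin{lem}\label{lem:var}
Let $f$ be bounded and $w$-local, with $w\ge1$ an integer. Suppose that for every $x$, each interval of $w$ integers contains at most $q$ integers $j$ with $f(\s^jx)\ne0$. (This always holds with $q=w$.) Then
\[\var(S_Nf)\le CqN\int f^2\,d\mu .\]
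If also $1<\beta<2$ and $\mu(|f|>s)\le\eta s^{-\beta}$ for all $s>0$, then
\[\Big\|S_Nf-N\textstyle\int f\,d\mu\Big\|_{L^1}\le C\big(\sqrt{q\eta}+\eta\big)N^{1/\beta}.\]
The constants depend only on $\mu$ and $\beta$.
\end{lem}
\begin{proof}
By (G2), the covariances of $f$ and $f\circ\s^j$ with $|j|>2w$ sum to at most $C\int f^2d\mu$. By invariance and the inequality $2|st|\le s^2+t^2$,
\[\sum_{|j|\le2w}\int|f\cdot f\circ\s^j|\,d\mu\le\int f^2\sum_{|j|\le2w}\one_{\{f\circ\s^j\ne0\}}\,d\mu\le5q\int f^2d\mu .\]
Since $w\mu(f\ne0)\le q$, we also have $(4w+1)(\int f\,d\mu)^2\le5q\int f^2d\mu$. This proves the first bound.

For the second, split $f$ according to whether $|f|\le N^{1/\beta}$. The small part has second moment at most $C\eta N^{2/\beta-1}$, and we apply the first bound to it. The large part has $L^1$ norm at most $C\eta N^{1/\beta-1}$.
\end{proof}

\subsection{The stable law for $R$}
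The next lemma follows the classical Poisson approximation scheme.

\begin{lem}\label{lem:stable}
For the function $R$ in the proof of Theorem \ref{thm:B}, $N^{-1/\beta}(S_NR-N\int R\,d\mu)$ converges in distribution to $Z_\beta$.
\end{lem}
\begin{proof}
Put $T_N=N^{1/\beta}$ and fix $0<\delta<1$. Split $R$ into three parts, according to whether $R\le\delta T_N$, $\ \delta T_N<R\le T_N/\delta$, or $R>T_N/\delta$.

Divide the first part into dyadic pieces on which $2^i<R\le2^{i+1}$. On such a piece, $k(x)$ is comparable to $i$. So the piece is $O(i)$-local, and by \eqref{eq:far} Lemma \ref{lem:var} applies to it with $q$ bounded independently of $i$. By \eqref{eq:tail}, the centered Birkhoff sum of the first part has $L^2$ norm at most
\[C\sum_{2^i\le\delta T_N}N^{1/2}2^{i(1-\beta/2)}\le C\delta^{1-\beta/2}T_N .\]
By \eqref{eq:tail}, the centered sum of the third part has $L^1$ norm at most $C\delta^{\beta-1}T_N$.

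Let $G$ be the middle part divided by $T_N$. It is $O(\log N)$-local, and $\mu(G\ne0)=O(1/N)$. By \eqref{eq:tail2}, Lemma \ref{lem:sep} and \eqref{eq:qb},
\[\mu(G\ne0,\ G\circ\s^j\ne0)=O(N^{-2})\quad\text{uniformly in }j\ne0 .\]

Cut $[0,N)$ into intervals of length $\ell=\lfloor\sqrt N\rfloor$ separated by gaps of length $\lfloor\log^2N\rfloor$. With probability tending to $1$, all terms in the gaps and in the last incomplete interval vanish. By (G2), the characteristic function of the sum over the intervals is the product of the individual characteristic functions, up to $o(1)$. By the pair estimate, each factor equals
\[1+\ell\int(e^{isG}-1)\,d\mu+O(\ell^2N^{-2}).\]
By \eqref{eq:tail}, $N$ times the law of $G$ on $\{G\neq0\}$ converges weakly to $\beta u^{-\beta-1}du$ on $[\delta,1/\delta]$. Therefore
\[\int e^{is(S_NG-N\int G\,d\mu)}\,d\mu\longrightarrow\exp\int_\delta^{1/\delta}(e^{isu}-1-isu)\,\beta u^{-\beta-1}\,du .\]
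Letting $\delta\to0$ completes the proof.
\end{proof}

\end{document}
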